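\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\OA}[1]{\QQ\mathcal{A}(#1)}
\newcommand{\SA}[1]{\mathcal{S}(#1)}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}

\title{A short proof that polynomial profile implies\\
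  a Cohen-Macaulay orbit algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ act on a denumerable set, and suppose that its
  \textbf{profile}, the number of its orbits on $n$-subsets, grows at
  most polynomially with $n$. Falque and Thiéry proved that the
  \textbf{orbit algebra} of $G$ is then finitely generated and
  Cohen-Macaulay, with parameters whose degrees can be read on the
  blocks of $G$. This settled a conjecture of Cameron and a question
  of Macpherson.

  We give a short, elementary and complete proof of their theorem. Its
  main step shows that the finitary permutations that preserve every
  orbit of finite subsets form an oligomorphic group. The orbit
  algebra of such a group is easily computed.

  The tools are Ramsey's theorem, K\H{o}nig's lemma, Neumann's
  separation lemma and averaging over a finite group. Neither
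  Macpherson's theorem on primitive groups nor any classification is
  needed.
\end{abstract}

\section{Introduction}

A group $G$ of permutations of a denumerable set $E$ gives rise to a
counting problem: determine the number $\varphi_G(n)$ of $n$-subsets
of $E$ up to the action of $G$. The function $\varphi_G$ is the
\textbf{profile} of $G$. The group is \textbf{oligomorphic} when the
profile has finite values, and \textbf{$P$-oligomorphic} when it has a
polynomial upper bound. Two problems about the latter groups stood for
several decades.

\begin{conjecture}[Cameron~\cite{Cameron90}]
  Every $P$-oligomorphic group satisfies $\varphi_G(n)\sim an^k$, with
  $a>0$ and $k\in\NN$.
\end{conjecture}

The second one concerns Cameron's \textbf{orbit algebra} $\OA{G}$, a
graded algebra with Hilbert series
$\mathcal{H}_G=\sum_n\varphi_G(n)z^n$.

\begin{question}[Macpherson~\cite{Macpherson85b}]
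  Does every $P$-oligomorphic group have a finitely generated orbit
  algebra?
\end{question}

Falque and Thiéry~\cite{FT18,FT20} solved both, by showing that
$\OA{G}$ is Cohen-Macaulay over a free subalgebra whose degrees are
prescribed by the block structure of $G$. The purpose of this paper is
to give a simpler proof of their theorem, which we state with the
degrees spelled out. The \textbf{kernel} $\ker(G)$ is the union of the
finite orbits of $G$ on $E$, and a \textbf{block system} is an
invariant partition.

\begin{theorem}[Main Theorem; Falque and Thiéry]
  \label{theorem.main}
  Let $G$ be a $P$-oligomorphic group. Then $\OA{G}$ is a free module
  of finite rank over a subalgebra generated by finitely many
  algebraically independent homogeneous elements. In particular, it is
  finitely generated and Cohen-Macaulay. The degrees $(d_i)_{i\in I}$
  of these elements are obtained as follows.
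  \begin{compactenum}
  \item Among the block systems of $G$ on $E\setminus\ker(G)$ with
    finite blocks, there is a coarsest one, $\BB$. Call
    \textbf{pieces} the nonempty subsets of its blocks.
  \item Among the block systems of $G$ on the set of pieces with
    finitely many blocks, there is a finest one, $V$.
  \item Each $G$-orbit of pieces contributes the degrees
    $d,2d,\dots,md$, where $d$ is the size of its pieces and $m$ is
    the number of blocks of $V$ into which it splits.
  \end{compactenum}
\end{theorem}

\begin{corollary}
  \label{corollary.series}
  For some $P\in\NN[z]$ and some $a>0$,
  \[
    \mathcal{H}_G=\frac{P(z)}{\prod_{i\in I}(1-z^{d_i})}
    \qquad\text{and}\qquad \varphi_G(n)\sim an^{|I|-1}.
  \]
\end{corollary}

For instance, the degrees are $1,\dots,k$ for $\sg_\infty\wr\sg_k$.
For $H\wr\sg_\infty$, with $H$ a group of permutations of a finite
set, there is one degree $d$ for each $H$-orbit of subsets of size
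$d\geq 1$.

The original proof is sketched in~\cite{FT18} and carried out
in~\cite{FT20}, where it becomes a classification of the closed
$P$-oligomorphic groups. It starts from two substantial results:
Macpherson's theorem that a primitive group has either profile $1$ or
at least exponential profile~\cite{Macpherson85a}, and Cameron's list
of the five closed groups with profile $1$~\cite{Cameron76}. It then
determines how these groups can be assembled, by means of nested block
systems, towers of finite groups and subdirect products.
Bodor~\cite{Bodor25} has since classified a much larger class of
groups, relying on model-theoretic work of Simon~\cite{Simon} and
Braunfeld~\cite{Braunfeld22}.

We use none of these results, and we do not describe $G$ itself. The
orbit algebra only sees orbits of \emph{unordered} sets, so we may
work with any permutations that preserve those orbits, whether or not
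they belong to $G$. For example, the automorphism group of the
rational chain moves no point by a permutation of finite support, yet
every transposition preserves its orbits of finite subsets. We show
that polynomial growth always forces an abundance of such finitary
symmetries. Once supports are finite, the independence between blocks
follows from a single conjugation.

Several ingredients have earlier sources. The closest to
Section~\ref{section.reduction} is Pouzet's theory of the profile of
relational structures~\cite[\S2.4]{Pouzet06}. He showed that a
structure with finite kernel and polynomially bounded profile is
\emph{almost multichainable}, and that an almost multichainable
\emph{graph} is either cellular, in the sense of
Schmerl~\cite{Schmerl90}, or of at least exponential profile.
Lemmas~\ref{lemma.words} and~\ref{lemma.alphabet} are a version of the
first result; we prove it with a chain of prime ideals, in the spirit
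of~\cite{Pouzet08}. Lemma~\ref{lemma.commutation}, the heart of our
proof, is an analogue of the second result for sets of all sizes.
Section~\ref{section.finitary} is a direct treatment of a class of
groups whose structure is well understood~\cite{Neumann76,Ivanov02}.
The triangularity argument of Lemma~\ref{lemma.monomials} is
Cameron's~\cite{Cameron97}. Finally, we take from Falque and Thiéry
the choice of extremal block systems, the lower bounds on the profile
that blocks provide, and the plan of concluding with the invariants of
a finite group in an almost free algebra.

Section~\ref{section.preliminaries} sets up notation and a criterion
for an orbit algebra to be free. In Section~\ref{section.reduction},
we construct the finitary symmetries. In
Section~\ref{section.finitary}, we compute the orbit algebra of an
oligomorphic group of finitary permutations. The Main Theorem is
derived in Section~\ref{section.main}.

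\section{Preliminaries}
\label{section.preliminaries}

\subsection{Orbit algebras and orbit counting}

The \textbf{set algebra} $\SA{E}$ consists of the rational valued
functions on the finite subsets of $E$ that vanish on all large enough
subsets. It is graded by the size of the subsets, and its product is
\[
  (ff')(X)=\sum_{Y\subseteq X}f(Y)\,f'(X\setminus Y).
\]
Permutations of $E$ act on it by automorphisms. The \textbf{orbit
  algebra} of an oligomorphic group $G$ is the algebra of invariants
$\OA{G}=\SA{E}^G$. The orbits of finite subsets, which we identify
with their indicator functions, form a basis of it.

We write $\Phi_G(n)=\varphi_G(0)+\dots+\varphi_G(n)$; this function is
polynomially bounded exactly when $\varphi_G$ is. The pointwise
stabilizer of $C\subseteq E$ is denoted by $\fix_G(C)$. The kernel of
an oligomorphic group is finite, being a finite union of finite
orbits.

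\begin{lemma}
  \label{lemma.counting}
  Let $G$ be an oligomorphic group.
  \begin{compactenum}
  \item If $K$ is a subgroup of finite index, then
    $\Phi_K\leq |G:K|\,\Phi_G$ and $\ker(K)=\ker(G)$.
  \item If $C\subseteq E$ is finite, the sets of size at most $n$ that
    contain $C$ fall into at most $n^{|C|}\Phi_G(n)$ orbits of
    $\fix_G(C)$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  (1) A $G$-orbit splits into at most $|G:K|$ orbits of $K$, and it is
  covered by $|G:K|$ translates of any one of them.

  (2) For each such set $S$, choose $g_S\in G$ sending $S$ to a fixed
  representative of its $G$-orbit. Within a $G$-orbit, there are at
  most $n^{|C|}$ possible restrictions of $g_S$ to $C$. If $g_S$ and
  $g_{S'}$ have the same restriction, then $g_{S'}^{-1}g_S$ lies in
  $\fix_G(C)$ and sends $S$ to $S'$.
\end{proof}

The following classical lemma is the only result on permutation groups
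that we quote.

\begin{lemma}[Neumann's separation lemma~{\cite[Lemma~2.3]{Neumann76}}]
  \label{lemma.neumann}
  Let $H$ be a group of permutations of $E$, and $X,Y$ be finite
  subsets of $E$. If every point of $X$ has an infinite $H$-orbit,
  then $hX\cap Y=\emptyset$ for some $h\in H$.
\end{lemma}

\subsection{Finite blocks and free algebras}

Let $H$ be an oligomorphic group with empty kernel, endowed with a
block system with finite blocks. As above, a \textbf{piece} is a
nonempty subset of a block. There are finitely many orbits of blocks,
hence finitely many orbits of pieces. For each orbit $v$ of pieces,
take a variable $x_v$ whose degree is the size of these pieces. The
\textbf{traces} of a finite set are its nonempty intersections with
the blocks. Its \textbf{monomial} is $x_{v_1}\cdots x_{v_k}$, where
$v_1,\dots,v_k$ are the orbits of its $k$ traces. Sets in the same
orbit have the same monomial.

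\begin{lemma}
  \label{lemma.monomials}
  Let $H$ be as above, with $r$ orbits of pieces.
  \begin{compactenum}
  \item Every monomial is the monomial of some set. Hence
    $\Phi_H(n)\geq\varepsilon n^r$ for some $\varepsilon>0$.
  \item If sets with the same monomial are always in the same orbit,
    then $x_v\mapsto v$ defines an isomorphism from the polynomial
    ring in the $x_v$ onto $\OA{H}$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  (1) Choose the required pieces one after the other, using
  Lemma~\ref{lemma.neumann} to move each of them off the blocks
  already used.

  (2) Orbits are now in bijection with monomials. The value of
  $v_1\cdots v_k$ at $X$ is the number of ways to write
  $X=Y_1\sqcup\dots\sqcup Y_k$ with $Y_i\in v_i$. It is zero if $X$
  has more than $k$ traces. If $X$ has exactly $k$ traces, it is
  nonzero precisely when the monomial of $X$ is
  $x_{v_1}\cdots x_{v_k}$. In each degree, the matrix of the morphism
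  is therefore triangular with nonzero diagonal.
\end{proof}

\begin{example}
  \label{example.columns}
  Let $L$ be a nonempty finite set. The group $\Id_L\wr\sg_\infty$
  acts on $L\times\NN$ by permuting the second coordinate. With the
  columns $L\times\{i\}$ as blocks, it satisfies the hypothesis
  of~(2). Its orbit algebra is thus a polynomial ring, and in
  particular a domain.
\end{example}

\section{Reduction to finitary permutations}
\label{section.reduction}

Throughout this section, $G$ is a $P$-oligomorphic group with empty
kernel. A permutation is \textbf{finitary} if its support, the set of
points that it moves, is finite.

\begin{definition}
  We denote by $N(G)$ the group of the finitary permutations $\sigma$
  of $E$ such that $X$ and $\sigma X$ are in the same $G$-orbit for
  every finite $X\subseteq E$.
\end{definition}

\begin{theorem}
  \label{theorem.reduction}
  The group $N(G)$ is oligomorphic.
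\end{theorem}

We encode orbits by words, and then use polynomial growth twice: to
show that the order of the letters is irrelevant, and to show that
finitely many letters suffice.

A \textbf{letter} is a nonempty finite subset of $E$. A \textbf{word}
is a finite, possibly empty, sequence of letters, and its
\textbf{size} is the sum of their sizes. The \textbf{columns} of a
finite set $T\subseteq E\times\NN$ are its nonempty intersections with
the sets $E\times\{i\}$. Projecting them to $E$, by increasing $i$,
yields a word $w(T)$.

\begin{lemma}
  \label{lemma.words}
  One can assign to each word $w$ a $G$-orbit $[w]$ of finite sets, so
  that:
  \begin{compactenum}
  \item for a single letter $X$, $[X]$ is the orbit of $X$;
  \item for every finite $T\subseteq E\times\NN$, there is an
    injection $\pi:T\to E$ such that $\pi(U)\in[w(U)]$ for all
    $U\subseteq T$.
  \end{compactenum}
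\end{lemma}
\begin{proof}
  Write $E$ as the union of finite sets
  $E_0\subseteq E_1\subseteq\cdots$. By Lemma~\ref{lemma.neumann},
  there are $g_0,g_1,\ldots\in G$ such that the sets $g_iE_i$ are
  pairwise disjoint. Each word $X_1\cdots X_k$ defines a coloring of
  the $k$-subsets of $\NN$ with finitely many colors: give to
  $\{i_1<\dots<i_k\}$ the orbit of
  $g_{i_1}X_1\cup\dots\cup g_{i_k}X_k$. Enumerate the words as
  $w_0,w_1,\dots$. Ramsey's theorem provides infinite sets
  $J_0\supseteq J_1\supseteq\cdots$ of integers such that $J_t$ is
  monochromatic for $w_t$. Let $[w_t]$ be its color. Then (1) is
  clear.

  Given $T$, take $t$ so large that $T\subseteq E_t\times\NN$ and that
  all the words $w(U)$, for $U\subseteq T$, are among $w_0,\dots,w_t$.
  Choose $t\leq j_0<j_1<\cdots$ with each $j_i$ in $J_t$. The map
  $\pi(e,i)=g_{j_i}e$ satisfies~(2).
\end{proof}

We fix such an assignment. By~(2), the sets in $[w]$ have the same
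size as $w$.

\begin{lemma}
  \label{lemma.commutation}
  The orbit $[w]$ does not depend on the order of the letters of $w$.
\end{lemma}
\begin{proof}
  Write $u\equiv v$ if $[aub]=[avb]$ for all words $a,b$. This
  equivalence is compatible with concatenation and preserves the size.
  Call a letter an \textbf{atom} if it is not equivalent to a word of
  two letters or more. By induction on the size, every letter is
  equivalent to a product of atoms. It is thus enough to prove that
  $XY\equiv YX$ for all atoms $X,Y$. Suppose that $XY\not\equiv YX$;
  in particular, $X\not\equiv Y$. We show that, once a bounded number
  of points is fixed, every word in $X$ and $Y$ can be recovered from
  the orbit of a set.

  Only finitely many words of size at most $|X|+|Y|$ have all their
  letters contained in $X\cup Y$. For each pair $u\not\equiv v$ of
  such words, choose $a,b$ with $[aub]\neq[avb]$. Let $L$ be the union
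  of $X$, $Y$ and all the letters of the chosen words $a,b$, and let
  $c$ bound the number of letters of each of these words.

  Let $n\geq1$. Apply Lemma~\ref{lemma.words}(2) to
  $T=L\times\{1,\dots,n+2c\}$, and identify $T$ with $\pi(T)$. Let $C$
  be the union of the first $c$ and the last $c$ columns of $T$. For a
  word $z=Z_1\cdots Z_n$ with each $Z_i\in\{X,Y\}$, put
  \[
    S_z=\bigcup_{i=1}^n Z_i\times\{c+i\}.
  \]
  Assume that some $g\in\fix_G(C)$ sends $S_z$ to $S_{z'}$. Then
  \begin{equation}
    \label{equation.local}
    w(gU)\equiv w(U)\qquad
    \text{for all $U\subseteq S_z$ with $|U|\leq|X|+|Y|$.}
  \end{equation}
  Indeed, otherwise take the words $a,b$ chosen for this pair, and a
  set $D\subseteq C$ that spells $a$ in the first $c$ columns and $b$
  in the last $c$ columns. The sets $D\cup U$ and
  $g(D\cup U)=D\cup gU$ would lie in the distinct orbits
  $[a\,w(U)\,b]$ and $[a\,w(gU)\,b]$.

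  If $U$ is a column of $S_z$, then $w(U)$ is an atom, so
  by~\eqref{equation.local} $gU$ is contained in a column of $S_{z'}$.
  The same holds for $g^{-1}$; hence $g$ maps columns onto columns.
  Since $X\not\equiv Y$, it maps $X$-columns to $X$-columns and
  $Y$-columns to $Y$-columns. Since $XY\not\equiv YX$, it preserves
  the relative position of any $X$-column and any $Y$-column.
  Therefore $z$ and $z'$ have the same number of $Y$'s and, for each
  $j$, the same number of $X$'s preceded by exactly $j$ letters $Y$.
  This means that $z=z'$.

  The $2^n$ sets $C\cup S_z$ thus lie in distinct orbits of
  $\fix_G(C)$, and Lemma~\ref{lemma.counting}(2) gives
  $2^n\leq|T|^{|C|}\,\Phi_G(|T|)$. As $|T|=(n+2c)|L|$ and $|C|=2c|L|$,
  the right hand side is bounded by a polynomial in $n$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lemma.alphabet}
  There is a finite set $L\subseteq E$ such that every $G$-orbit of
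  finite sets is of the form $[w(T)]$ with $T\subseteq L\times\NN$.
\end{lemma}
\begin{proof}
  Let $L\subseteq E$ be finite and nonempty. For $f\in\OA{G}$ and a
  finite $T\subseteq L\times\NN$, let $\rho_L(f)(T)$ be the value that
  $f$ takes on the orbit $[w(T)]$. By Lemma~\ref{lemma.commutation},
  this defines a linear map
  \[
    \rho_L:\OA{G}\longrightarrow\OA{\Id_L\wr\sg_\infty}.
  \]
  It is a morphism of algebras: given $T$, the injection $\pi$ of
  Lemma~\ref{lemma.words} satisfies $\rho_L(f)(U)=f(\pi(U))$ for all
  $f$ and all $U\subseteq T$. By Example~\ref{example.columns}, the
  ideal $\pp_L=\rho_L^{-1}(0)$ is prime. It decreases as $L$ grows. An
  orbit lies in $\pp_L$ if and only if it is not of the form required
  in the statement. By Lemma~\ref{lemma.words}(1), any given orbit
  lies outside $\pp_L$ for $L$ large enough.

  If the lemma fails, we may therefore choose finite sets
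  $L_0\subseteq L_1\subseteq\cdots$ and orbits $f_1,f_2,\dots$ with
  $f_r\in\pp_{L_{r-1}}\setminus\pp_{L_r}$. We check by induction on
  $r\geq0$ that $f_1,\dots,f_r$ are algebraically independent modulo
  $\pp_{L_r}$, the case $r=0$ being trivial. Suppose that
  $Q(f_1,\dots,f_r)\in\pp_{L_r}$ for a nonzero polynomial $Q$. Since
  $\pp_{L_r}$ is prime and does not contain $f_r$, we may assume that
  $Q$ is not divisible by its last variable. Then
  $Q(f_1,\dots,f_{r-1},0)\in\pp_{L_{r-1}}$ is a nontrivial relation,
  against the induction hypothesis.

  So $\OA{G}$ contains $r$ algebraically independent homogeneous
  elements, and $\Phi_G(n)$ grows at least as fast as $n^r$. This
  cannot hold for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.reduction}]
  Take $L$ as in Lemma~\ref{lemma.alphabet}. Call \textbf{chart} of a
  set $X\subseteq E$ an injection $\iota:X\to L\times\NN$ such that
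  $Y\in[w(\iota Y)]$ for every finite $Y\subseteq X$. Every finite $X$
  has a chart: write its orbit as $[w(T)]$ with
  $T\subseteq L\times\NN$, take $\pi$ from Lemma~\ref{lemma.words} and
  $g\in G$ with $gX=\pi(T)$, and set $\iota=\pi^{-1}g$. By
  Lemma~\ref{lemma.commutation}, a chart remains a chart when the
  columns of $L\times\NN$ are permuted.

  Enumerate $E$ as $e_0,e_1,\dots$. Numbering the columns in the order
  in which they are first used, we obtain for each $n$ a chart of
  $\{e_0,\dots,e_n\}$ that sends each $e_j$ into
  $L\times\{0,\dots,j\}$. Under restriction, the charts of this kind
  form an infinite, finitely branching tree. By K\H{o}nig's lemma, $E$
  itself has a chart.

  Use this chart to identify $E$ with a set
  $\bigcup_{i\in\NN}M_i\times\{i\}$, where $M_i\subseteq L$. Sort the
  indices $i$ into finitely many classes according to the value of
  $M_i$. A finitary permutation of $\NN$ that preserves each class
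  induces a finitary permutation of $E$. The latter only reorders the
  letters of each word $w(Y)$, so it belongs to $N(G)$ by
  Lemma~\ref{lemma.commutation}. Such permutations can bring any
  $n$-subset of $E$ into the columns whose index is among the first
  $n$ of its class. The union of these columns is finite, so $N(G)$
  has finitely many orbits of $n$-subsets.
\end{proof}

\section{Case of a group of finitary permutations}
\label{section.finitary}

Throughout this section, $N$ is an oligomorphic group of finitary
permutations of $E$, with empty kernel. The \textbf{algebraic closure}
$\acl(Z)$ of a finite set $Z$ is the union of the finite orbits of
$\fix_N(Z)$ on $E$. It contains $Z$. It is finite, since by
Lemma~\ref{lemma.counting}(2) $\fix_N(Z)$ has finitely many orbits on
$E$. We write $\acl(e)$ for $\acl(\{e\})$.

\begin{theorem}
  \label{theorem.finitary}
  The sets $\acl(e)$, for $e\in E$, form a block system of $N$ with
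  finite blocks. The algebra $\OA{N}$ is freely generated by the
  finitely many orbits of pieces of this system.
\end{theorem}

Both assertions come from the same observation.

\begin{lemma}
  \label{lemma.conjugation}
  Let $Y,Z$ be finite sets with $Y\cap\acl(Z)=\emptyset$, and let
  $\sigma_1,\dots,\sigma_r\in N$. There is $h\in\fix_N(Z)$ such that
  all the $h^{-1}\sigma_ih$ lie in $\fix_N(Y)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma.neumann}, some $h\in\fix_N(Z)$ moves $Y$ off the
  supports of the $\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.finitary}]
  We first show that, for $e\in E$ and $Y$ finite,
  \begin{equation}
    \label{equation.acl}
    e\in\acl(Y)\quad\Longrightarrow\quad Y\cap\acl(e)\neq\emptyset.
  \end{equation}
  Suppose that $Y\cap\acl(e)=\emptyset$. For any $r$, there are
  $\sigma_1,\dots,\sigma_r\in N$ such that the points $\sigma_ie$ are
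  distinct. Apply Lemma~\ref{lemma.conjugation} with $Z=\{e\}$. The
  elements $h^{-1}\sigma_ih$ of $\fix_N(Y)$ send $e$ to the $r$
  distinct points $h^{-1}\sigma_ie$. As $r$ is arbitrary,
  $e\notin\acl(Y)$.

  The relation $e'\in\acl(e)$ is reflexive, and it is symmetric
  by~\eqref{equation.acl}. It is also transitive, because it says that
  a subgroup of finite index of the stabilizer of $e$ fixes $e'$. Its
  classes $\acl(e)$ are finite and are permuted by $N$, which proves
  the first assertion. Moreover, by~\eqref{equation.acl},
  $\acl(Z)=Z$ whenever $Z$ is a finite union of blocks.

  By Lemma~\ref{lemma.monomials}(2), it remains to prove that two
  finite sets $X,X'$ with the same monomial are in the same orbit.
  Moving $X'$ by Lemma~\ref{lemma.neumann}, we may assume that no
  block meets both sets. Number their traces $X_1,\dots,X_k$ and
  $X'_1,\dots,X'_k$ so that $X'_i=\sigma_iX_i$ with $\sigma_i\in N$.
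  Fix $i$, let $Z$ be the union of the two blocks that contain $X_i$
  and $X'_i$, and let
  \[
    Y=X'_1\cup\dots\cup X'_{i-1}\cup X_{i+1}\cup\dots\cup X_k.
  \]
  This set is disjoint from $Z=\acl(Z)$. By
  Lemma~\ref{lemma.conjugation}, $h^{-1}\sigma_ih$ fixes $Y$ pointwise
  for some $h\in\fix_N(Z)$. This conjugate still sends $X_i$ to
  $X'_i$, so $Y\cup X_i$ and $Y\cup X'_i$ are in the same orbit.
  Taking $i=1,\dots,k$ in turn leads from $X$ to $X'$.
\end{proof}

\section{Proof of the main theorem}
\label{section.main}

Let $G$ be any $P$-oligomorphic group. Set $F=\ker(G)$ and
$E'=E\setminus F$. The subgroup $G_0=\fix_G(F)$ is normal and of
finite index. By Lemma~\ref{lemma.counting}(1), it acts on $E'$ as a
$P$-oligomorphic group with empty kernel. By
Theorem~\ref{theorem.reduction}, the group $N=N(G_0)$ of finitary
permutations of $E'$ is oligomorphic.

Since $G$ permutes the $G_0$-orbits of finite subsets of $E'$, its
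action on $E'$ normalizes $N$. Hence $\ker(N)$ is a finite $G$-stable
subset of $E'$, and must be empty. So Theorem~\ref{theorem.finitary}
applies to $N$. Let $\BB$ be the block system that it provides, and
$V$ be the finite set of the $N$-orbits of pieces. As $G$ normalizes
$N$, it permutes the members of $\BB$ and those of $V$. We check that
these are the block systems described in Theorem~\ref{theorem.main}.

\begin{lemma}
  \label{lemma.canonical}
  The partition $\BB$ is the coarsest block system of $G$ on $E'$ with
  finite blocks. The partition $V$ is the finest block system of $G$
  on the pieces with finitely many blocks.
\end{lemma}
\begin{proof}
  In this proof, all groups act on $E'$. Consider a block system of
  $G$ with finite blocks, and two points $e,e'$ in one of its blocks
  $B$. If $\sigma\in N$ fixes $e$, then $\{e,\sigma e'\}$ is in the
  $G$-orbit of $\{e,e'\}$. It is therefore contained in a block of
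  that system, which can only be $B$. Hence $e'\in\acl(e)$, and $B$ is
  contained in a block of $\BB$.

  Next, let $V'$ be a block system of $G$ on the pieces with finitely
  many blocks. The elements of $G$ that stabilize each member of $V$
  and of $V'$ form a subgroup $K$ of finite index. By
  Lemma~\ref{lemma.counting}(1), the definition of $N$ and
  Theorem~\ref{theorem.finitary}, $K$ has empty kernel and
  \[
    \Phi_K(n)\leq|G:K|\,\Phi_G(n)\leq|G:K|\,\Phi_N(n)=O(n^{|V|}).
  \]
  By Lemma~\ref{lemma.monomials}(1), $K$ has at most $|V|$ orbits of
  pieces. These orbits refine $V$, so they are the members of $V$.
  They also refine $V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
  Items (1) and (2) are Lemma~\ref{lemma.canonical}. Let $N$ act on
  $E$, trivially on $F$. As $G_0$ also acts trivially on $F$, the
  group $N$ preserves every $G$-orbit of finite subsets of $E$. Thus
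  $\OA{G}$ is the algebra of the $G$-invariants in $R=\SA{E}^N$. Since
  $\SA{E}=\SA{F}\otimes\SA{E'}$, Theorem~\ref{theorem.finitary} gives
  \[
    R=\SA{F}\otimes\QQ[x_v: v\in V],
  \]
  where $\SA{F}$ has finite dimension. The group $G$ acts on $R$ by
  permuting the subsets of $F$ and the variables $x_v$, hence through
  a finite group $\Gamma$. So $\OA{G}=R^\Gamma$.

  We conclude as for the invariants of a finite permutation group
  (see~\cite{Stanley79}). A $G$-orbit of pieces of size $d$ that
  splits into $m$ members of $V$ corresponds to a $\Gamma$-orbit of
  $m$ variables of degree $d$. The elementary symmetric polynomials in
  these variables have degrees $d,2d,\dots,md$. Taken over all the
  orbits, these polynomials are algebraically independent and generate
  a subalgebra $\Theta$ of $R^\Gamma$. A polynomial ring in $m$
  variables is a free module of rank $m!$ over its symmetric
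  polynomials; hence $R$ is a free $\Theta$-module of finite rank.
  Averaging over $\Gamma$ is a $\Theta$-linear projection from $R$
  onto $R^\Gamma$ that preserves degrees. So $R^\Gamma$ is a finitely
  generated graded projective $\Theta$-module. By the graded Nakayama
  lemma, it is free, with a finite homogeneous basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary.series}]
  Let $P(z)$ count the elements of this basis by degree; the formula
  for $\mathcal{H}_G$ follows. As $P(1)>0$, the pole at $z=1$ has
  order $|I|$. Singletons of $E'$ are pieces, so some $d_i$ equals
  $1$. The other poles, which are roots of unity, therefore have
  smaller order. Expanding in partial fractions gives
  $\varphi_G(n)\sim an^{|I|-1}$ with
  $a=P(1)/\bigl((|I|-1)!\prod_id_i\bigr)$.
\end{proof}

\begin{remark}
  The fraction in Corollary~\ref{corollary.series} cannot always be
  taken in lowest terms. For the wreath product of $\sg_\infty$ by the
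  cyclic group on three points, it is
  \[
    \frac{1+z^3}{(1-z)(1-z^2)(1-z^3)}=\frac{1-z+z^2}{(1-z)^2(1-z^3)}.
  \]
\end{remark}

\begin{remark}
  If $G$ is primitive, then $F$ is empty, the blocks of $\BB$ are
  singletons and $|V|=1$. So $\OA{G}=\QQ[x]$ with $x$ of degree $1$,
  and $G$ has profile $1$. The case of Macpherson's theorem from which
  the original proof starts is thus a consequence of the present one.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Bodor25}
B.~Bodor, \emph{Structures with not too fast unlabelled growth},
arXiv:2507.16985 (2025).

\bibitem{Braunfeld22}
S.~Braunfeld, \emph{Monadic stability and growth rates of
$\omega$-categorical structures}, Proc. London Math. Soc. 124 (2022),
373--386.

\bibitem{Cameron76}
P.~J. Cameron, \emph{Transitivity of permutation groups on unordered
sets}, Math. Z. 148 (1976), 127--139.

\bibitem{Cameron90}
P.~J. Cameron, \emph{Oligomorphic permutation groups}, London Math.
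Soc. Lecture Note Ser. 152, Cambridge University Press, 1990.

\bibitem{Cameron97}
P.~J. Cameron, \emph{The algebra of an age}, in Model theory of groups
and automorphism groups, London Math. Soc. Lecture Note Ser. 244,
Cambridge University Press, 1997, 126--133.

\bibitem{FT18}
J.~Falque and N.~M. Thiéry, \emph{The orbit algebra of a permutation
group with polynomial profile is Cohen-Macaulay}, FPSAC 2018,
arXiv:1804.03489.

\bibitem{FT20}
J.~Falque and N.~M. Thiéry, \emph{Classification of $P$-oligomorphic
groups, conjectures of Cameron and Macpherson}, arXiv:2005.05296
(2020).

\bibitem{Ivanov02}
A.~A. Ivanov, \emph{Closed groups induced by finitary permutations and
their actions on trees}, Proc. Amer. Math. Soc. 130 (2002), 875--882.

\bibitem{Macpherson85a}
H.~D. Macpherson, \emph{Orbits of infinite permutation groups}, Proc.
London Math. Soc. 51 (1985), 246--284.

\bibitem{Macpherson85b}
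H.~D. Macpherson, \emph{Growth rates in infinite graphs and
permutation groups}, Proc. London Math. Soc. 51 (1985), 285--294.

\bibitem{Neumann76}
P.~M. Neumann, \emph{The structure of finitary permutation groups},
Arch. Math. 27 (1976), 3--17.

\bibitem{Pouzet06}
M.~Pouzet, \emph{The profile of relations}, Glob. J. Pure Appl. Math.
2 (2006), 237--272; arXiv:math/0703211.

\bibitem{Pouzet08}
M.~Pouzet, \emph{When is the orbit algebra of a group an integral
domain? Proof of a conjecture of P.~J. Cameron}, Theor. Inform. Appl.
42 (2008), 83--103; arXiv:0704.1548.

\bibitem{Schmerl90}
J.~H. Schmerl, \emph{Coinductive $\aleph_0$-categorical theories},
J. Symbolic Logic 55 (1990), 1130--1137.

\bibitem{Simon}
P.~Simon, \emph{On $\omega$-categorical structures with few finite
substructures}, arXiv:1810.06531.

\bibitem{Stanley79}
R.~P. Stanley, \emph{Invariants of finite groups and their
applications to combinatorics}, Bull. Amer. Math. Soc. 1 (1979),
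475--511.

\end{thebibliography}

\end{document}
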